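\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
}

\title[Toric topology of spherical varieties]{Toric topology of spherical varieties and of spaces with an action of a simple group}
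\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the Betti numbers of the orbit space $X/K$, where $X$ is a smooth projective spherical variety or a homogeneous space of maximal rank for a compact simple Lie group $G$, and $K$ is an arbitrary closed subgroup of $G$. The calculation rests on an exact sequence for the orbit space of a maximal torus, which holds for general compact $G$-spaces, and on a Lefschetz type theorem for subtori.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a compact connected Lie group with simple Lie algebra, let $T\subset G$ be a maximal torus of dimension $r$ and let $W$ be the Weyl group. If $G$ acts on a space $X$, then every closed subgroup $K\subset G$ gives an orbit space $X/K$. For $K=T$ such spaces have been studied in toric topology one family at a time \cite{BT16,BT19,Suess18,IT}. In particular, S\"u\ss{} calculated the integral homology of $\Gr(2,\CC^5)/T$, with the wider aim of finding a method for other actions of this kind \cite{Suess}. For torus actions in general no simple answer is possible. Already in complexity one, the triple suspension of any finite complex occurs, up to homotopy, as the orbit space of an equivariantly formal action \cite{AC}. We show that the presence of $G$ imposes a rigid structure, even when $X$ is not homogeneous and $K$ is not a maximal torus.

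Our formula involves only the cohomology of fixed point sets. Let $X$ be a closed $K$-manifold without odd rational cohomology, let $S$ be a maximal torus of $K$ and put $\Gamma=N_K(S)/S$. Let $\cL$ be the finite set of identity components of the stabilisers $S_x$, $x\in X$. For $\gamma\in\Gamma$ let $\cL^\gamma$ consist of the $\gamma$-stable members of $\cL$, ordered by inclusion, and let $m_\gamma$ be its M\"obius function. We write $p_\gamma(Y)=\sum_j\tr(\gamma\,|\,H^{2j}(Y;\QQ))z^j$ and set
\begin{equation}\label{eq:theta}
\Theta_{X,K}(z)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\ \sum_{\substack{R,R'\in\cL^\gamma\\ R\subseteq R'}}
\frac{m_\gamma(R,R')\;p_\gamma(X^{R'})}{\det(1-z\gamma\,|\,\fs/\fr)},
\end{equation}
where $\fs$ and $\fr$ are the Lie algebras of $S$ and $R$.

\begin{theorem}\label{thm:main}
Let $X=X'\times G/L_1\times\dots\times G/L_m$, $m\geq0$, where $X'$ is a smooth projective spherical $G_\CC$-variety, possibly a point, and the $L_i$ are closed subgroups of maximal rank. Let $K\subset G$ be any closed subgroup and $s$ its rank. Then $\widetilde H^i(X/K;\QQ)=0$ unless $i\equiv s \pmod 2$, and
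\[
\sum_i \dim H^i(X/K;\QQ)\,t^i=1+(-t)^s\bigl(\Theta_{X,K}(t^2)-1\bigr).
\]
If $X=G/L_1$, then $H_*(X/K;\ZZ)$ has no $p$-torsion for primes $p\nmid |W|\cdot|\pi_0(K)|$.
\end{theorem}

The proof allows $X'$ to be any multiplicity free compact connected Hamiltonian $G$-manifold. The theorem covers every subtorus of $T$ acting on a Grassmannian or a flag manifold. Reading $K\backslash G/T$ from the other side, it also gives the Betti numbers of the $T$-orbit space of every homogeneous space of $G$.

Theorem~\ref{thm:main} follows from two general results. For an action of a torus $S$ let $X_h$ be the union of the orbits of dimension at most $h$, and let $E^{h,q}(X;S)$ be the second page of the spectral sequence of the filtration of $X/S$ by the $X_h/S$. For a $\QQ W$-module $M$ let $M^-$ be the sum of its non-trivial isotypic components.

\begin{theorem}\label{thm:exact}
Let $X$ be a compact $G$-space which embeds equivariantly into a finite-dimensional representation. With rational coefficients we have $H^*(X/T)=H^*(X/G)\oplus H^*(X/T)^-$, and for every $q$ the sequence
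\begin{multline*}
0\to H^q(X_0/T)^-\to H^{q+1}(X_1/T,X_0/T)^-\to\cdots\\
\cdots\to H^{q+r}(X_r/T,X_{r-1}/T)^-\to H^{q+r}(X/T)^-\to 0
\end{multline*}
is exact.
\end{theorem}

The splitting is classical, and the new statement is the exactness. In contrast to the Atiyah--Bredon sequence, it needs no formality assumption.

\begin{theorem}\label{thm:lefschetz}
Let $X$ be a closed $G$-manifold without odd rational cohomology. With rational coefficients we have
\[
E^{h,q}(X;S)\cong E^{h,q}(X;T)^W
\]
for every subtorus $S\subset T$, all $h<\dim S$ and all $q$. Moreover, for every closed subgroup $K\subset G$ the map $H^i(X/G)\to H^i(X/K)$ is bijective for $i<\rk K$.
\end{theorem}

The right hand side depends only on $X/G$, filtered by the ranks of the stabilisers. The subtorus $S$ does not have to be in general position.

\begin{remark}
The closest earlier result is due to Hughes and Swartz \cite{HS}. They showed that the homology of the quotient of a sphere by a linear torus action is free and is given by a Tutte polynomial. Lemma~\ref{lem:linear} below is a filtered version of their argument. For complexity one actions in general position the orbit space is a sphere in the Hamiltonian case \cite{KT}, and a rational homology sphere in the equivariantly formal case \cite{AM}. Ayzenberg and Masuda \cite{AM} used the orbit filtration to prove vanishing in low degrees. From this Kuroki and Solomadin \cite{KS} obtained $\widetilde H^i(T\backslash G/L;\QQ)=0$ for $i\leq 3$, and for $i\leq 4$ for many symmetric spaces. Gunnells, Letellier and Rodriguez Villegas \cite{GLRV} counted torus orbits on flag varieties over finite fields by means of Tutte polynomials.
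\end{remark}

\begin{remark}
We do not determine the torsion at primes dividing $|W|$. It does occur, as $H_5(\Gr(2,\CC^5)/T;\ZZ)=\ZZ/2\ZZ$ by \cite{Suess,BT19}. The simplicity of $G$ is needed. For $G=SU(2)^3$ and the $2$-torus $S=\{(a,a,b)\}$, the space $S\backslash G/T$ has the homology of a $3$-sphere.
\end{remark}

Section~\ref{sec:filtration} collects the formal properties of the orbit filtration. The key step is taken in Section~\ref{sec:bundles}, where we replace $G/T$ by the total space of a non-trivial homogeneous line bundle. For this space an induction over the Dynkin diagram shows that the spectral sequence has a single column, whichever subtorus acts. In Section~\ref{sec:general} a parity argument for sheaves transports this statement to arbitrary $G$-spaces and yields Theorems~\ref{thm:exact} and~\ref{thm:lefschetz}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:betti}.

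\section{The orbit filtration}\label{sec:filtration}
Every space with an action of a compact Lie group is assumed to be a locally closed invariant subset of a finite-dimensional representation. By the Mostow--Palais theorem this includes closed manifolds and equivariant vector bundles over them. We use sheaf cohomology with coefficients in a field $\kk$, and we refer to \cite{Bredon} for Smith theory and the transfer.

Let a torus $S$ act on $Z$. We write $\rk Z$ for the maximal dimension of an orbit and put $Z_h^\circ=Z_h\setminus Z_{h-1}$. The first page of the spectral sequence converging to $H_c^*(Z/S)$ is the complex
\[
C^{h,q}(Z;S)=H_c^{h+q}(Z_h^\circ/S),\qquad d\colon C^{h,q}\to C^{h+1,q},
\]
and its cohomology is $E^{h,q}(Z;S)$. We write $E^h=\bigoplus_qE^{h,q}$ and omit $S$ when it is clear. Nothing changes if $S$ is replaced by a finite cover, or by its quotient by the kernel of the action. A proper map $Z/S\to Z'/S'$ is \emph{filtered} if it sends $Z_h/S$ into $Z'_h/S'$ for all $h$. Such a map induces a map of complexes.

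We call $Z$ \emph{even} if $C^{h,q}(Z)=0$ unless $q$ is even and non-negative. We call $Z$ \emph{concentrated} if it is even and $E^h(Z)=0$ for $h<\rk Z$.

\begin{lemma}\label{lem:formal}\leavevmode
\begin{enumerate}
\item Let $Z'\subset Z$ be closed and invariant. If $Z'$ and $Z\setminus Z'$ are even, then $Z$ is even and $0\to C(Z\setminus Z')\to C(Z)\to C(Z')\to0$ is exact.
\item If the restriction maps $H_c^*(Z_{h+1}/S)\to H_c^*(Z_h/S)$ vanish for $h<n$, then $E^h(Z)=0$ for $h<n$.
\item If $Z$ is even and $E^h(Z)=0$ for $h<n$, then $H_c^i(Z_m/S)=0$ whenever $m\leq n$ and $i\not\equiv m\pmod 2$.
\end{enumerate}
If a finite group acts on $Z/S$ by filtered maps, then \textup{(2)} and \textup{(3)} also hold for the images of any idempotent of its group algebra.
\end{lemma}
\begin{proof}
In (1) the connecting maps for the closed subset $Z'^\circ_h/S$ of $Z_h^\circ/S$ vanish by parity. In (2) we have short exact sequences
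\[
0\to H_c^{i-1}(Z_{h-1}/S)\to H_c^i(Z_h^\circ/S)\to H_c^i(Z_h/S)\to0
\]
for $h\leq n$, and $d$ is obtained by splicing them. In (3) the complex $C(Z_m)$ is a truncation of $C(Z)$, so the second page for $Z_m$ has only the column $h=m$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $Z\to Z'$ be an equivariant complex line bundle. Assume that a circle in $S$ acts trivially on $Z'$ and non-trivially on every fibre. Then $E^h(Z)=0$ for all $h$.
\end{lemma}
\begin{proof}
An invariant norm identifies $Z/S$ with $Z'/S\times[0,\infty)$. The orbit of a non-zero vector has dimension one more than the orbit of its base point. Hence there are closed inclusions $Z_h/S\subset Z'_h/S\times[0,\infty)\subset Z_{h+1}/S$. The middle space has no cohomology with compact supports, so Lemma~\ref{lem:formal}(2) applies.
\end{proof}

\begin{lemma}\label{lem:line}
Let $\chi$ be a non-trivial character of $S$ such that $|\pi_0(\ker\chi)|$ is invertible in $\kk$, and put $S'=(\ker\chi)^0$. If $Z$ is even for $S$ and for $S'$, then $Z\times\CC_\chi$ is even for $S$, and there is a long exact sequence, preserving $q$,
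\[
\cdots\to E^h(Z\times\CC_\chi;S)\to E^h(Z;S)\to E^h(Z;S')\to E^{h+1}(Z\times\CC_\chi;S)\to\cdots.
\]
\end{lemma}
\begin{proof}
We have $(Z\times\CC_\chi^*)/S=Z/\ker\chi\times(0,\infty)$, and $S$-orbits of dimension $h$ correspond to $S'$-orbits of dimension $h-1$. The finite group $\ker\chi/S'$ acts trivially on $C(Z;S')$, since it lies in the connected group $S/S'$. Hence $C^{h,q}(Z\times\CC^*_\chi;S)\cong C^{h-1,q}(Z;S')$. Now apply Lemma~\ref{lem:formal}(1) to $Z\times\{0\}$.
\end{proof}

\begin{lemma}[{cf.\ \cite{HS}}]\label{lem:linear}
Every complex representation $V$ of a torus is concentrated.
\end{lemma}
\begin{proof}
We use induction on $\dim V$ and assume that the torus $S$ acts effectively. Put $n=\dim S$. The case $n=0$ is clear. Otherwise the weights generate the character lattice, so some non-zero weight $\chi$ is not divisible by the characteristic of $\kk$. Write $V=V'\oplus\CC_\chi$. By Lemma~\ref{lem:line} the space $V$ is even and
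\[
E^{h-1}(V';S')\to E^h(V;S)\to E^h(V';S)
\]
is exact. The torus $S'$ acts effectively on $V'$, so the first term vanishes for $h<n$. If $V'$ has rank $n$ for $S$, then the last term vanishes for $h<n$ too. If not, some circle acts trivially on $V'$, and Lemma~\ref{lem:cone} applies.
\end{proof}

To compare a group with its maximal torus we use Oliver's theorem \cite{Oliver}: the orbit space of a compact Lie group acting with finitely many orbit types on a compact finite-dimensional $\kk$-acyclic space is $\kk$-acyclic. For $h=d$ the next lemma and its proof are well known.

\begin{lemma}\label{lem:weyl}
Let a compact Lie group $D$ act on $Z$. Let $R\subset D$ be a maximal torus, of dimension $d$, let $N$ be its normaliser and filter $Z$ by the dimension of the $R$-orbits. Then $DZ_h=\{z\mid \rk D_z\geq d-h\}$. If the order of the Weyl group of $D^0$ is invertible in $\kk$, then
\[
H_c^*(DZ_h/D)\cong H_c^*(Z_h/N).
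\]
If $|N/R|$ is invertible in $\kk$, this equals $H_c^*(Z_h/R)^{N/R}$.
\end{lemma}
\begin{proof}
The first claim is the conjugacy of maximal tori and the last one is the transfer. The manifold $M=D/N$ is $\kk$-acyclic, being the quotient of $D^0/R$ by the Weyl group of $D^0$. The map $Z_h/N\to DZ_h/D$ is proper and surjective. Its fibre over the orbit of $z$ is $M'/D_z$, where $M'\subset M$ consists of the points whose stabiliser in $D_z$ has dimension at least $d-h$. By the Vietoris--Begle theorem it suffices to show that this fibre is acyclic.

Assume first that $D_z^0$ is a torus. Then $M'$ is a non-empty finite union of fixed sets of subtori. These sets and their intersections are acyclic by Smith theory. Hence $M'$ is acyclic, and so is $M'/D_z$. This proves the lemma for actions in which all stabilisers have abelian identity component.

In general the action of $D_z$ on $M$ is of this kind, and the order of the Weyl group of $D_z^0$ divides that of $D^0$. So we may replace $D_z$ by the normaliser of its maximal torus, both in the definition of $M'$ and in the quotient, without changing the cohomology. This brings us back to the first case.
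\end{proof}

Let $F=G/T$. The group $W$ acts on $F$ from the right, commuting with $G$. Let a torus $A$ act on a space $Z$, and on $F$ through a homomorphism to $T$. For a closed subgroup $L\supset T$ put $W_L=N_L(T)/T$. If $|W|$ is invertible in $\kk$, then Lemma~\ref{lem:weyl} for the action of $A\times L$ on $Z\times G$ gives
\begin{equation}\label{eq:invariants}
C(Z\times G/L;A)\cong C(Z\times F;A)^{W_L}.
\end{equation}

For the rest of this section let $\kk=\QQ$, and let $X$ be a closed $S$-manifold without odd cohomology. Then $H_S^*(X)$ is free over $H^*(BS)$, and the Atiyah--Bredon sequence
\begin{equation}\label{eq:AB}
0\to H_S^*(X)\to H_S^*(X_0)\to H_S^{*+1}(X_1,X_0)\to H_S^{*+2}(X_2,X_1)\to\cdots
\end{equation}
is exact, see \cite{Bredon74,AFP}. For a subtorus $R$ put $X(R)=\{x\mid S_x^0=R\}$. A complement of $R$ in $S$ acts on $X(R)$ with finite stabilisers, so
\begin{equation}\label{eq:strata}
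H_S^*(X_h,X_{h-1})\cong\bigoplus_{\operatorname{codim}R=h}H_c^*(X(R)/S)\otimes H^*(BR).
\end{equation}
By the localisation theorem every fixed set $X^R$ is again without odd cohomology.

\begin{lemma}\label{lem:even}
A closed $S$-manifold $X$ without odd rational cohomology is even over $\QQ$.
\end{lemma}
\begin{proof}
We show by induction on $h=\operatorname{codim}R$ that $H_c^{h+q}(X(R)/S)=0$ unless $q$ is even and non-negative. The sequence \eqref{eq:AB} for $X^R$ ends with $H_c^{*+h}(X(R)/S)\otimes H^*(BR)$. This term is therefore a quotient of the preceding one. For $h=0$ the preceding term is $H_S^*(X^R)$, and for $h>0$ the induction hypothesis applies to it.
\end{proof}

\section{Homogeneous vector bundles over the flag manifold}\label{sec:bundles}
Consider a torus $A$, a homomorphism $\varphi\colon A\to T$ and a complex representation $U$ of $A\times T$ with weights $(\psi_i,\chi_i)$. We form the $A$-space
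\[
Y=G\times_TU,\qquad a\cdot[g,y]=[\varphi(a)g,ay],
\]
and call it a \emph{bundle for $G$}. The list of the non-zero $\chi_i$ is its \emph{type}. The product of $Y$ with a representation of $A$ is a bundle of the same type. A bundle for the trivial group is just a representation of $A$. We use the same letters for homomorphisms and their differentials. Since the centre of $G$ is finite, the kernel of the action on $Y$ has Lie algebra
\[
\fn=\{a\in\fa\mid \varphi(a)=0,\ \psi_i(a)=0\text{ for all }i\},
\]
and $\rk Y=\dim\fa-\dim\fn$. Multiplying by elements of $N_G(T)$ from the left, we may replace $\varphi$ by any $W$-conjugate. Multiplying from the right, we may replace the list $(\chi_i)$ by any $W$-conjugate.

Let $\alpha$ be a simple root at an end of the Dynkin diagram and let $\omega\in\ft$ be the corresponding fundamental coweight. Let $L$ be the centraliser of $\omega$, and put $G'=[L,L]$ and $T'=T\cap G'$. The group $G'$ is simple if $r\geq2$ and trivial if $r=1$.

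\begin{lemma}\label{lem:step}
Assume that all bundles for $G'$ whose type consists of the non-zero restrictions $\chi_i|_{T'}$ are concentrated. Then $Y$ is even. If $Y$ is not concentrated, then both of the following hold.
\begin{enumerate}
\item $\varphi$ maps $\bigcap_i\ker\psi_i\subset\fa$ onto $\ft$.
\item There is a rational $a_0\in\fa$ with $\varphi(a_0)=0$ and $\psi_i(a_0)=-\chi_i(\omega)$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in W$ let $Y_u$ be the fibre of $Y\to G/L$ over $uL$. It is isomorphic to $L\times_TU=G'\times_{T'}U$, with $\varphi$ replaced by $u^{-1}\varphi u$. After passing to a finite cover of $A$ we can write $u^{-1}\varphi u=\varphi'\cdot\zeta$, where $\varphi'$ takes values in $T'$ and $\zeta$ in the central circle $\exp(\RR\omega)$ of $L$. Thus $Y_u$ is the bundle for $G'$ given by $\varphi'$ and the weights $(\psi_i+\chi_i\circ\zeta,\ \chi_i|_{T'})$. The kernel of the action on $Y_u$ has Lie algebra
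\[
\fn_u=\{a\in\fa\mid \text{for some $c\in\RR$: }\varphi(a)=c\,u\omega\text{ and }\psi_i(a)=-c\,\chi_i(\omega)\text{ for all }i\}\supseteq\fn.
\]

Now decompose $G/L$ into Schubert cells, indexed by the shortest representatives $u$ of the cosets in $W/W_L$. The cell of $u$ is parametrised by $x\mapsto\exp(x)\dot u$. Here $\dot u\in N_G(T)$ represents $u$, and $x$ lies in the sum $V_u$ of the root spaces of the positive roots $\beta$ with $u^{-1}\beta<0$. Let $\sigma(x)\in G$ be the compact factor in the Iwasawa decomposition of $\exp(x)\dot u$. Then $\sigma(tx)=t\,\sigma(x)\,\dot u^{-1}t^{-1}\dot u$ for $t\in T$. Hence $(x,[\ell,y])\mapsto[\sigma(x)\ell,y]$ identifies $V_u\times Y_u$ equivariantly with the part of $Y$ over the cell. These parts are concentrated by assumption. So $Y$ is even by Lemma~\ref{lem:formal}(1).

For $u\neq1$ the root $-u\alpha$ is a weight of $V_u$, and it does not vanish on $u\omega$. Therefore the kernel of the action on $V_u\times Y_u$ has Lie algebra $\fn$, and this part has rank $\rk Y$. If $\fn_1=\fn$, the same holds for $u=1$, and then $Y$ is concentrated by Lemma~\ref{lem:formal}(1). Since we may conjugate $\varphi$, it is in fact enough that $\fn_u=\fn$ for a single $u\in W$.

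If $Y$ is not concentrated, we thus find for every $u\in W$ a rational vector $a_u$ with $\varphi(a_u)=u\omega$ and $\psi_i(a_u)=-\chi_i(\omega)$. The representation of $W$ on $\ft$ is irreducible and non-trivial. So the differences $u\omega-u'\omega$ span $\ft$, which gives (1). The average of the $a_u$ satisfies (2).
\end{proof}

\begin{proposition}\label{prop:line-bundle}
Over any field, a bundle whose type consists of a single character is concentrated.
\end{proposition}
\begin{proof}
We may assume that this character $\chi_1$ is dominant, and we use induction on $r$. For $r=1$ the assumption of Lemma~\ref{lem:step} holds by Lemma~\ref{lem:linear}. For $r\geq2$ the Dynkin diagram has at least two ends, so we can choose $\alpha$ with $\chi_1|_{T'}\neq0$. Then the assumption holds by induction.

A non-zero dominant weight of an irreducible root system is a combination of the simple roots with strictly positive coefficients. Hence $\chi_1(\omega)>0$. If $Y$ were not concentrated, the vector $a_0$ from Lemma~\ref{lem:step}(2) would generate a circle which acts trivially on $F$ and on all summands of $U$ but the first, and non-trivially on the first. By Lemma~\ref{lem:cone} all $E^h(Y)$ would vanish, a contradiction.
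\end{proof}

\begin{proposition}\label{prop:flag}
Let $V$ be a complex representation of $A$. Then $F\times V$ is even, and for $h<\rk(F\times V)$ the right action of $W$ on $E^h(F\times V)$ is trivial. If $|W|$ is invertible in $\kk$, then $E^h(F\times V)\cong E^h(V)$ for these $h$.
\end{proposition}
\begin{proof}
Evenness follows from the Schubert decomposition and Lemmas~\ref{lem:formal}(1) and~\ref{lem:linear}. For a root $\beta$ let $L_\beta\supset T$ be the connected subgroup with roots $\pm\beta$, so that $L_\beta/T$ is a $2$-sphere. Consider
\[
M=\{(gT,g\ell T,v)\mid g\in G,\ \ell\in L_\beta,\ v\in V\}\subset F\times F\times V
\]
with its projections $p_1,p_2\colon M\to F\times V$ and the diagonal $\delta\colon F\times V\to M$. The complement of the diagonal is the bundle $(G\times_T\CC_\beta)\times V$, which has the same rank as $F\times V$. By Proposition~\ref{prop:line-bundle} and Lemma~\ref{lem:formal}(1), the map $\delta^*$ is injective on $E^h(M)$. As $p_1\delta=p_2\delta$, we get $p_1^*=p_2^*$ on $E^h(F\times V)$. Pulling back along $(gT,v)\mapsto(gT,gs_\beta T,v)$ shows that the reflection $s_\beta$ acts trivially. The reflections generate $W$. The last claim follows from \eqref{eq:invariants} with $L=G$.
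\end{proof}

To pass to subtori we also need certain bundles of higher rank. Removing ends from the Dynkin diagram one at a time, we obtain a chain of simple subgroups $G=G_r\supset\dots\supset G_1$. We fix such a chain and put $T_j=T\cap G_j$ and $T_0=1$. The \emph{level} of a non-zero character of $T$ is the least $j$ such that it is non-trivial on $T_j$. Characters of distinct levels are linearly independent.

\begin{proposition}\label{prop:levels}
Over $\QQ$, a bundle whose type is a non-empty list of characters of pairwise distinct levels is concentrated.
\end{proposition}
\begin{proof}
We use induction on $r$. By Proposition~\ref{prop:line-bundle} we may assume that the list has at least two members. Then the non-zero restrictions to $T_{r-1}$ again form a non-empty list with distinct levels. So Lemma~\ref{lem:step} applies with $G'=G_{r-1}$, and we may assume that its statement (1) holds.

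After passing to a finite cover we then have $A=A_1\times A_2$, where $\varphi|_{A_1}$ is an isogeny onto $T$, all $\psi_i$ vanish on $A_1$, and $\varphi$ vanishes on $A_2$. Dividing $G\times U$ by $A_1$ first, and using $Tg\mapsto g^{-1}T$, we obtain
\[
Y/A=(G\times U)/(A\times T)\cong(F\times U)/(A_2\times T).
\]
The tori $A$ and $A_2\times T$ have the same dimension, and so have the stabilisers of corresponding points. Hence the filtrations agree. By Proposition~\ref{prop:flag} we get $E^h(Y;A)\cong E^h(U;A_2\times T)$ for $h<\rk Y$. The non-zero $\chi_i$ are linearly independent, so some circle in $T$ acts non-trivially on exactly one summand of $U$. By Lemma~\ref{lem:cone} the groups $E^h(U;A_2\times T)$ vanish.
\end{proof}

\section{From the flag manifold to arbitrary $G$-spaces}\label{sec:general}
In this section $\kk=\QQ$. The results of Section~\ref{sec:bundles} hold for all subtori at once, and this allows us to multiply by an arbitrary $T$-space.

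\begin{proposition}\label{prop:product}
Let $Z$ be a $T$-space with a commuting action of a finite group, and let $e$ be an idempotent of its rational group algebra. Assume that for every subtorus $R\subset T$ and every complex representation $N$ of $R$, the $R$-space $N\times Z$ is even and $eE^h(N\times Z;R)=0$ for $h<\dim R$. Then for every compact $T$-space $X$ we have
\[
eE^h(X\times Z;T)=0\qquad\text{for }h<r.
\]
\end{proposition}
\begin{proof}
Embed $X$ into a complex representation $V$ of $T$ and put $B=V/T$. Let $f_h\colon(V\times Z)_h/T\to B$ be the projection and put $\cK_h=e\,\mathbf Rf_{h!}\QQ$. By base change,
\[
H^*(X/T;\cK_h)=eH_c^*((X\times Z)_h/T),
\]
and the restriction maps come from morphisms $\cK_{h+1}\to\cK_h$ in the derived category of sheaves on $B$. By Lemma~\ref{lem:formal}(2) it suffices to prove that $\Hom(\cK_{h+1},\cK_h)=0$ for $h<r$.

The finitely many non-empty sets $B_R=V(R)/T$ stratify $B$. So it is enough to show that
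\begin{equation}\label{eq:hom}
\Hom(j^*\cK_{h+1},j^!\cK_h)=0
\end{equation}
for each inclusion $j\colon B_R\to B$. Fix $R$, put $i=r-\dim R$ and write $V=V^R\oplus N$. For a $T$-space $M$ let $g_M\colon(V(R)\times M)/T\to B_R$ be the projection. The $T$-orbit of $(v,y)\in V(R)\times M$ has dimension $i+\dim Ry$. In the next two formulae the filtrations of $Z$ and $N\times Z$ refer to $R$. Base change gives
\begin{equation}\label{eq:stalk}
j^*\cK_{h+1}\cong e\,\mathbf Rg_{M!}\QQ\qquad\text{for }M=Z_{h+1-i},
\end{equation}
and we claim that
\begin{equation}\label{eq:costalk}
j^!\cK_h\cong e\,\mathbf Rg_{M!}\QQ\qquad\text{for }M=(N\times Z)_{h-i}.
\end{equation}

To see this, restrict to the open neighbourhood $B'=(V(R)\times N)/T$ of $B_R$. Let $\pi\colon B'\to B_R$ be the projection and $\iota$ the inclusion of $B'\setminus B_R$ into $B'$. We have $B'\setminus B_R=\Sigma\times(0,\infty)$, where $\Sigma$ is formed with the unit sphere of $N$, and $\iota^*\cK_h$ is pulled back from $\Sigma$. Hence $\mathbf R\iota_*\iota^*\cK_h$ is the direct image, under the proper map $\Sigma\times[0,\infty)\to B'$, of a complex pulled back from $\Sigma$. It is annihilated by $\mathbf R\pi_!$, because $H_c^*([0,\infty))=0$. The triangle $j_*j^!\cK_h\to\cK_h\to\mathbf R\iota_*\iota^*\cK_h$ now gives $j^!\cK_h\cong\mathbf R\pi_!\cK_h$, which is \eqref{eq:costalk}.

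Next we show that $\mathbf R^ag_{M!}\QQ$ is the constant sheaf with stalk $H_c^a(M/R)$. Its stalk at the orbit of $v$ is $H_c^a(M/T_v)$. The quotient maps $M/R\to M/T_v$ define a morphism from its pull-back to $V(R)$ to the constant sheaf $H_c^a(M/R)$. This is an isomorphism, since the finite group $T_v/R$ lies in the connected group $T/R$ and so acts trivially on $H_c^a(M/R)$. As $V(R)\to B_R$ is proper with connected fibres, the sheaf on $B_R$ is constant as well.

We have $h+1-i\leq\dim R$. By our assumption and Lemma~\ref{lem:formal}(3), the complex \eqref{eq:stalk} therefore has constant cohomology sheaves in degrees congruent to $h+1-i$ modulo $2$. Likewise \eqref{eq:costalk} has constant cohomology sheaves in degrees congruent to $h-i$. So the group in \eqref{eq:hom} is built from cohomology groups of $B_R$ of odd degree.

These groups vanish. Indeed, $B_R$ is the quotient of an open subset of $V^R$ by an almost free action of $T/R$, so it is an oriented orbifold whose dimension is congruent to $i$. By Lemma~\ref{lem:linear} its cohomology with compact supports lies in degrees congruent to $i$. By Poincar\'e duality $H^*(B_R)$ lies in even degrees.
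\end{proof}

\begin{lemma}\label{lem:retract}
Let $X$ be a compact $G$-space and $U$ a representation of $T$. Then $E^h(X\times U;T)$ embeds into $E^h(X\times(G\times_TU);T)$. For $U=0$ the embedding is $W$-equivariant, where $W$ acts on the target through its right action on $F$.
\end{lemma}
\begin{proof}
Consider the proper map
\[
\rho\colon (X\times(G\times_TU))/T\to(X\times U)/T,\qquad(x,[g,y])\mapsto(g^{-1}x,y).
\]
If $t\in T$ fixes $(x,[g,y])$, then $g^{-1}tg$ lies in $T$ and fixes $(g^{-1}x,y)$. Hence $\rho$ is filtered. It has the filtered section $(x,y)\mapsto(x,[1,y])$, so $\rho^*$ is injective. For $U=0$ and $n\in N_G(T)$ it sends $(x,gnT)$ to $n^{-1}g^{-1}x$, which gives the equivariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:weyl} we have $H^*(X/T)^W=H^*(X/G)$. By Proposition~\ref{prop:flag} we may apply Proposition~\ref{prop:product} to $Z=F$ and $e=1-|W|^{-1}\sum_ww$. Together with Lemma~\ref{lem:retract} this gives
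\begin{equation}\label{eq:minus}
E^h(X;T)^-=0\qquad\text{for }h<r.
\end{equation}
So the non-trivial part of the spectral sequence has a single column, and the edge map $E^{r,q}(X;T)^-\to H^{r+q}(X/T)^-$ is bijective. These two statements are the asserted exactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
Let $\Lambda_j$ be the group of characters of $T$ which are trivial on $S$ and on $T_j$. Then $\Lambda_r=0$, and $\Lambda_{j-1}/\Lambda_j$ embeds into the character group of the circle $T_j/T_{j-1}$. Hence $\Lambda_0$ has a basis $\chi_1,\dots,\chi_m$ with pairwise distinct levels. The groups $S_l=\bigcap_{i\leq l}\ker\chi_i$ are subtori, with $S_0=T$ and $S_m=S$. For $J\subset\{1,\dots,m\}$ put $X_J=X\times\bigoplus_{i\in J}\CC_{\chi_i}$. By Lemmas~\ref{lem:even} and~\ref{lem:line} these spaces are even for all subtori. We claim that
\begin{equation}\label{eq:claim}
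E^h(X_J;S_l)=0\qquad\text{for }h<\dim S_l\text{ and }\emptyset\neq J\subset\{l+1,\dots,m\}.
\end{equation}
For $l=0$ this follows from Propositions~\ref{prop:levels} and~\ref{prop:product} with $e=1$, and from Lemma~\ref{lem:retract}. Assume it for some $l<m$. Let $J\subset\{l+2,\dots,m\}$, possibly empty, and put $J'=J\cup\{l+1\}$. Lemma~\ref{lem:line} gives an exact sequence
\[
E^h(X_{J'};S_l)\to E^h(X_J;S_l)\to E^h(X_J;S_{l+1})\to E^{h+1}(X_{J'};S_l).
\]
For $h<\dim S_{l+1}$ the outer terms vanish. For $J\neq\emptyset$ this proves \eqref{eq:claim} for $l+1$. For $J=\emptyset$ it shows that $E^h(X;S_l)\cong E^h(X;S_{l+1})$. Together with \eqref{eq:minus} we obtain the first statement.

By \eqref{eq:claim} and evenness, $H_c^i((X\times\CC_{\chi_{l+1}})/S_l)=0$ for $i<\dim S_l$. This space is the open mapping cylinder of $X/S_{l+1}\to X/S_l$. Hence $H^i(X/S_l)\to H^i(X/S_{l+1})$ is bijective for $i<\dim S_{l+1}$. Likewise \eqref{eq:minus} gives $H^i(X/T)^-=0$ for $i<r$. So $H^i(X/G)\to H^i(X/S)$ is bijective for $i<\dim S$. Finally, conjugate $K$ so that it has a maximal torus $S\subset T$. The last map then factors through $H^i(X/K)$, which embeds into $H^i(X/S)$ by Lemma~\ref{lem:weyl}.
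\end{proof}

\section{The Betti numbers of $X/K$}\label{sec:betti}
We keep $\kk=\QQ$ unless stated otherwise. We call a closed connected $G$-manifold $X$ \emph{admissible} if it has no odd cohomology and
\[
E^h(X;T)^W=E^h(\mathrm{pt})\qquad\text{for }h<r.
\]
Here $E^h(\mathrm{pt})$ is spanned by the unit for $h=0$ and vanishes otherwise. Three steps remain.
\begin{enumerate}
\item Lemmas~\ref{lem:spherical} and~\ref{lem:products} show that the manifolds in Theorem~\ref{thm:main} are admissible.
\item For admissible $X$, Theorem~\ref{thm:lefschetz} reduces the Betti numbers of $X/K$ to Euler characteristics.
\item Proposition~\ref{prop:euler} evaluates these Euler characteristics.
\end{enumerate}

A compact connected Hamiltonian $G$-manifold $X$ is \emph{multiplicity free} if its moment map $\mu$ induces an embedding of $X/G$ into the Weyl chamber $\ft^*_+$. The image is a convex polytope \cite{Kirwan}. Smooth projective spherical varieties are multiplicity free \cite{Brion,HW}.

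\begin{lemma}\label{lem:spherical}
A multiplicity free manifold $X$ is admissible.
\end{lemma}
\begin{proof}
Consider an orbit in $GX_h$ and a point $x$ on it with $\mu(x)\in\ft_+^*$. The stabiliser $G_x$ has rank at least $r-h$. It lies in $G_{\mu(x)}$, which has $T$ as a maximal torus. Moving $x$ by $G_{\mu(x)}$, we may therefore assume that $x\in X_h$. For $R=T_x^0$ the restriction of $\mu$ to $\fr$ is locally constant on $X^R$, and only finitely many $R$ occur. Hence $GX_h/G$ embeds into a finite union of affine subspaces of $\ft^*$ of dimension at most $h$.

For $h=0$ we see that $X^T$ meets finitely many $G$-orbits, so it is finite. A generic component of the $T$-moment map is then a Morse function with even indices, and $X$ has no odd cohomology.

By Lemma~\ref{lem:weyl} we have $C^{h,q}(X;T)^W=H^{h+q}(GX_h/G,GX_{h-1}/G)$. This vanishes for $q>0$ by the dimension bound and for $q<0$ by Lemma~\ref{lem:even}. So the invariant part of the spectral sequence has a single row, and $E^h(X;T)^W=H^h(X/G)$. As $X/G$ is a polytope, the claim follows.
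\end{proof}

\begin{lemma}\label{lem:products}
If $X$ is admissible and $L\supset T$ is a closed subgroup, then $X\times G/L$ is admissible.
\end{lemma}
\begin{proof}
The product is connected and has no odd cohomology. In this proof $W$ acts through the diagonal action of $N_G(T)$. By \eqref{eq:invariants} the complex $C(X\times G/L)^W$ is a direct summand of $C(X\times F)^W$. By Lemma~\ref{lem:weyl} the latter is the complex of $(X\times F)/G$, filtered by the ranks of the stabilisers. This filtered space is $X/T$ with its orbit filtration. By \eqref{eq:minus} we have $E^h(X)=E^h(X)^W=E^h(\mathrm{pt})$ for $h<r$, and our summand contains the unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $T\subset L_i$ for all $i$, and that the maximal torus $S$ of $K$ lies in $T$. By Lemma~\ref{lem:weyl} we have $H^*(X/K)=H^*(X/S)^\Gamma$. For $s=0$ the rational statements are immediate, so let $s>0$.

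By the two lemmas $X$ is admissible. By Theorem~\ref{thm:lefschetz} the columns $h<s$ of $E(X;S)$ are spanned by the unit, which is a permanent cycle. Hence
\[
\widetilde H^{s+q}(X/K)\cong E^{s,q}(X;S)^\Gamma,
\]
and by Lemma~\ref{lem:even} this vanishes for odd $q$. Taking Euler characteristics of the rows and using Proposition~\ref{prop:euler} below, we find
\[
\Theta_{X,K}(z)=1+(-1)^s\sum_j\dim\widetilde H^{s+2j}(X/K)\,z^j.
\]
This is the stated formula.

Now let $X=G/L_1$ and $\kk=\ZZ/p\ZZ$ with $p\nmid|W|\cdot|\pi_0(K)|$. Then $p\nmid|\Gamma|$, since the order of the Weyl group of $K^0$ divides $|W|$. By Lemma~\ref{lem:weyl} for the action of $K\times L_1$ on $G$, the group $\widetilde H^*(X/K;\kk)$ embeds into $\widetilde H^*(F/S;\kk)$. By Proposition~\ref{prop:flag} with $V=0$, the latter lies in degrees congruent to $s$. Any $p$-torsion in the integral homology would give classes in two consecutive degrees.
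\end{proof}

For $K=S$ the remaining calculation is in the spirit of Bredon's numerical equalities \cite{Bredon74}.

\begin{proposition}\label{prop:euler}
For a closed $K$-manifold $X$ without odd rational cohomology we have
\[
\sum_{h,j}(-1)^h\dim C^{h,2j}(X;S)^\Gamma\,z^j=\Theta_{X,K}(z).
\]
\end{proposition}
\begin{proof}
Fix $\gamma\in\Gamma$. For $R\in\cL^\gamma$ of codimension $h$ put
\[
c_\gamma(R)=(-1)^h\sum_j\tr\bigl(\gamma\,|\,H_c^{h+2j}(X(R)/S)\bigr)z^j.
\]
The strata which $\gamma$ does not preserve contribute nothing to traces. So the left hand side of the claim is the average over $\gamma$ of $\sum_{R\in\cL^\gamma}c_\gamma(R)$.

For $R\in\cL^\gamma$ the element $\gamma$ acts on the exact sequence \eqref{eq:AB} for $X^R$. The isomorphisms \eqref{eq:strata} and $H_S^*(X^R)\cong H^*(X^R)\otimes H^*(BS)$ become compatible with $\gamma$ after passing to the graded pieces of the Leray filtrations. The graded trace of $\gamma$ on $H^*(BR')$ is $\det(1-z\gamma\,|\,\fr')^{-1}$. Taking traces, we therefore get
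\[
\frac{p_\gamma(X^R)}{\det(1-z\gamma\,|\,\fs)}=\sum_{R'\in\cL^\gamma,\ R'\supseteq R}\frac{c_\gamma(R')}{\det(1-z\gamma\,|\,\fr')}.
\]
M\"obius inversion gives
\[
c_\gamma(R)=\sum_{R'\in\cL^\gamma,\ R'\supseteq R}\frac{m_\gamma(R,R')\,p_\gamma(X^{R'})}{\det(1-z\gamma\,|\,\fs/\fr)}.
\]
Summing over $R$ and averaging over $\gamma$, we arrive at \eqref{eq:theta}.
\end{proof}

\begin{remark}
For subgroups $L$ of maximal rank no admissibility is needed. Let $X$ be any closed $G$-manifold without odd rational cohomology. Taking $W_L$-invariants in Theorem~\ref{thm:exact} and using Proposition~\ref{prop:euler}, we see that the Poincar\'e polynomials satisfy
\[
P_{X/L}(t)=P_{X/G}(t)+(-t)^r\bigl(\Theta_{X,L}(t^2)-\Theta_{X,G}(t^2)\bigr).
\]
\end{remark}

\begin{remark}
Let $X$ be the variety of complete conics, the blowup of $\PP^5$ along the Veronese surface, with $G=SU(3)$ and $K=T$. Here $p_1(X)=1+2z+3z^2+3z^3+2z^4+z^5$ and there are $12$ fixed points. There are six circles in $\cL$. Three of them fix two planes and three lines, and the other three fix a line and ten points. Formula \eqref{eq:theta} gives $\Theta_{X,T}=1+4z+4z^2+z^3$. The other entries of the following table are obtained in the same way, and the first one agrees with \cite{Suess}.
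\[
\begin{array}{lll}
X&K&P_{X/K}(t)\\ \hline
\Gr(2,\CC^5)&T&1+t^8\\
\Gr(2,\CC^5)&\text{maximal torus of }SO(5)&1+5t^4+7t^6+3t^8+t^{10}\\
SU(4)/T&SO(4)&1+3t^4+t^6\\
\text{complete conics}&T&1+4t^4+4t^6+t^8
\end{array}
\]
\end{remark}

\end{document}
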